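\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\comm}{{\rm Comm}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Graphs of higher rank lattices]{Measure equivalence rigidity\\ for graphs of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a lattice in a center-free simple Lie group of higher rank, and let $A$ be a subgroup of infinite index which is its own left quasi-normalizer.
Kida proved that the double $\Delta\ast_A\Delta$ is ME rigid if the virtual centralizer of $A$ in the commensurator of $\Delta$ is trivial.
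We show that the double is ME rigid if and only if a certain subgroup of this virtual centralizer is torsion-free.
The criterion holds for all cocompact lattices, and for non-cocompact lattices outside one case in which the virtual centralizer is unipotent.
We also prove ME rigidity for a class of finite graphs of lattices.
Our examples include an ME rigid group of the form $SL(3,\Z)\ast_{\Z}SL(3,\Z)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

Kida \cite{kida-ama} discovered that an amalgamated free product of two higher rank lattices can be more rigid in measure equivalence than its factors are.
His theorem requires the amalgamated subgroup to have trivial centralizer in a strong sense.
In this paper we examine what happens without this requirement.
Apart from one case described below, a double turns out to lose its rigidity exactly when a suitable centralizer has torsion.
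We also pass from doubles to finite graphs of groups.

\begin{defn}[\cite{gromov}]
A {\it coupling} of two countable groups $\Gamma$ and $\Lambda$ is a non-zero standard $\sigma$-finite measure space $(\Sigma,m)$ with commuting, free, measure-preserving actions of $\Gamma$ and $\Lambda$, each having a fundamental domain of finite measure.
The two groups are {\it measure equivalent (ME)} if they have a coupling.
We call $\Gamma$ {\it ME rigid} if every countable group ME to $\Gamma$ is {\it virtually isomorphic} to it, that is, isomorphic to it up to finite index subgroups and finite kernels.
\end{defn}

By a {\it higher rank lattice} we mean a lattice $\Delta$ in a connected, center-free, simple Lie group $G$ of real rank at least two.
Furman \cite{furman} determined the groups ME to such a lattice.
We identify the abstract commensurator $\comm(\Delta)$ with the commensurator of $\Delta$ in $\aut(G)$.
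For a subgroup $A$ of $\Delta$, let $[A]$ denote its commensurability class among the subgroups of $\comm(\Delta)$, and let
\[{\rm LQN}_{\Delta}(A)=\{\,\delta\in\Delta\mid [A:A\cap\delta A\delta^{-1}]<\infty\,\}\]
be its left quasi-normalizer.
The {\it virtual centralizer} of $A$ is the group of elements of $\comm(\Delta)$ that centralize a finite index subgroup of $A$.
In these terms, Theorem 1.4 of \cite{kida-ama} says that $\Delta\ast_A\Delta$ is ME rigid if $[\Delta:A]=\infty$, ${\rm LQN}_\Delta(A)=A$, and the virtual centralizer of $A$ is trivial.

Only a part of the virtual centralizer is relevant.
Let $\widehat{\Delta}$ be the group of elements of $\comm(\Delta)$ that permute the classes $[\delta A\delta^{-1}]$, $\delta\in\Delta$, by conjugation.
We define
\[Z(\Delta,A)=\{\,c\in\widehat{\Delta}\mid c\textrm{ centralizes a finite index subgroup of }A\,\}.\]
We call the pair $(\Delta,A)$ {\it exceptional} if $[\widehat{\Delta}:\Delta]=\infty$ and $Z(\Delta,A)$ is non-trivial.
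Coupling rigidity, which appears in the next statement, is recalled in Definition \ref{defn-cr}.

\begin{thm}\label{thm-double}
Let $\Delta$ be a higher rank lattice and $A$ a subgroup of infinite index with ${\rm LQN}_\Delta(A)=A$.
Put $\Gamma=\Delta\ast_A\Delta$ and $Z=Z(\Delta,A)$.
\begin{enumerate}
\item[(i)] If $Z$ is torsion-free and $(\Delta,A)$ is not exceptional, then $\Gamma$ is ME rigid.
\item[(ii)] If $Z$ is not torsion-free, then $\Gamma$ is ME to a group which is not finitely generated. In particular, $\Gamma$ is not ME rigid.
\item[(iii)] $\Gamma$ is coupling rigid with respect to $\comm(\Gamma)$ if and only if $Z$ is trivial.
\item[(iv)] If $(\Delta,A)$ is exceptional, then the virtual centralizer of $A$ consists of unipotent elements, and it meets $A$ non-trivially.
\end{enumerate}
In particular, if $\Delta$ is cocompact, then $\Gamma$ is ME rigid if and only if $Z$ is torsion-free.
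\end{thm}

Exceptional pairs exist, an example being $SL(3,\Z)$ with its subgroup of upper triangular matrices.
We do not decide whether their doubles are ME rigid.

The criterion is easy to apply.
None of the following groups satisfies the hypothesis of Kida's theorem.

\begin{thm}\label{thm-ex}
The following assertions hold:
\begin{enumerate}
\item[(a)] Let $A$ be the infinite cyclic subgroup of $SL(3,\Z)$ generated by the companion matrix of $x^3-x-1$. Then $SL(3,\Z)\ast_ASL(3,\Z)$ is ME rigid.
\item[(b)] Let $n\geq 3$ be odd, and let $q$ be a non-degenerate indefinite symmetric $n$-by-$n$ matrix whose entries are integers with no common divisor. Then $SL(n,\Z)\ast_{SO(q,\Z)}SL(n,\Z)$ is ME rigid if and only if $\det q\neq\pm1$.
\item[(c)] Let $n=n_1+n_2\geq 3$ with $n_1,n_2\geq 1$, and let $A$ be the stabilizer in $PSL(n,\Z)$ of the unordered decomposition $\Z^{n_1}\oplus\Z^{n_2}$. Then the group $PSL(n,\Z)\ast_APSL(n,\Z)$ is not ME rigid.
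\end{enumerate}
\end{thm}

ME rigidity is known for mapping class groups \cite{kida-mer} and some of their subgroups \cite{ck}, \cite{hensel-horbez}, for ${\rm Out}(F_N)$ with $N\geq 3$ \cite{gh}, and for many Higman groups \cite{hh-higman}, among others.
In these works, as in \cite{kida-ama}, it is derived from coupling rigidity with respect to a countable group.
By Theorem \ref{thm-double} (iii), this route is closed for the group in (a).
We know of no earlier example of an ME rigid ICC group that is not coupling rigid with respect to its commensurator.
The groups in (c) are studied in Theorem 10.11 of \cite{kida-ama}.
It is shown there that a group ME to one of them virtually acts cocompactly on the Bass-Serre tree, with finitely generated stabilizers, provided that its finite subgroups have bounded order.
By Theorem \ref{thm-double} (ii), that proviso cannot be dropped.

We prove rigidity in the following more general setting.

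\medskip

\noindent{\bf Assumption $(\star)$}: A group $\Gamma$ acts without inversions and with finite quotient on a simplicial tree $T$ having at least one edge.
We denote by $V$ the set of vertices of $T$, by $E(v)$ the set of edges containing $v\in V$, and by $\Gamma_s$ the stabilizer of a simplex $s$.
For each $v\in V$, we assume that
\begin{itemize}
\item $\Gamma_v$ is a higher rank lattice; and
\item $[\Gamma_v:\Gamma_e]=\infty$ and $[\Gamma_e:\Gamma_e\cap\Gamma_f]=\infty$ for all $e\in E(v)$ and $f\in E(v)\setminus\{e\}$.
\end{itemize}
Let $\widehat{\Gamma}_v$ be the group of elements of $\comm(\Gamma_v)$ permuting the classes $[\Gamma_e]$, $e\in E(v)$.
For $e\in E(v)$, let $Z_{v,e}$ be the group of elements of $\widehat{\Gamma}_v$ that centralize a finite index subgroup of $\Gamma_e$.
We call $v$ {\it exceptional} if $[\widehat{\Gamma}_v:\Gamma_v]=\infty$ and $Z_{v,e}$ is non-trivial for some $e\in E(v)$.

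\medskip

For an amalgamated free product $\Gamma_1\ast_A\Gamma_2$, the second condition means that $[\Gamma_i:A]=\infty$ and ${\rm LQN}_{\Gamma_i}(A)=A$ for $i=1,2$.

\begin{thm}\label{thm-graph}
Under Assumption $(\star)$, the following assertions hold:
\begin{enumerate}
\item[(i)] If every $Z_{v,e}$ is trivial, then $\Gamma$ is coupling rigid with respect to $\comm(\Gamma)$. Hence $\Gamma$ is ME rigid, and all its free ergodic probability-measure-preserving actions are orbit equivalence superrigid.
\item[(ii)] Suppose that no vertex is exceptional, that every $Z_{v,e}$ is torsion-free, and that either
\begin{enumerate}
\item[(1)] $Z_{v,e}$ centralizes $\Gamma_e$ for all $v\in V$ and $e\in E(v)$; or
\item[(2)] every edge stabilizer injects into the profinite completion of $\Gamma$.
\end{enumerate}
Then $\Gamma$ is ME rigid.
\end{enumerate}
\end{thm}

The closest earlier result is Theorem 7.10 of \cite{kida-ama}.
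It gives the conclusion of (i) for $\Gamma_1\ast_A\Gamma_2$ when both virtual centralizers are trivial and, in addition, the gluing map extends to an isomorphism between the commensurators of $A$ in $\comm(\Gamma_1)$ and in $\comm(\Gamma_2)$.
Assertion (i) puts no condition on the gluing maps.
The sequel \cite{kida-exama} goes in a different direction, treating factors without property (T).

The proof has two parts.
We first show that $\Gamma$ is always coupling rigid with respect to a group $W$, in general uncountable, of automorphisms of $T$ equipped with compatible commensurations of the vertex groups.
Here we follow Kida's use of property (T) and of Moore's theorem.
A group $\Lambda$ which is ME to $\Gamma$ then maps to $W$ and preserves a finite measure on $\Gamma\bs W$.
This measure need not have atoms.
In the second part, we regard it as a solution of a system of gluing equations, replace it by an integral solution, and assemble a finite $\Lambda$-orbit in $\Gamma\bs W$.
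This idea comes from Leighton's theorem on common finite covers \cite{leighton}, especially from the proof by Woodhouse \cite{woodhouse}, which is applied to quasi-isometric rigidity in \cite{sw}, and from Bowen's construction of periodic measures \cite{bowen}.
The groups in Theorem \ref{thm-double} (ii) are modeled on non-uniform tree lattices \cite{bl}.
Horbez and Huang \cite{hh-raag} used lattices of that kind as an obstruction to ME rigidity of right-angled Artin groups.

\medskip

\noindent{\bf Organization of the paper.}
Section \ref{sec-pre} contains preliminaries and a restriction on exceptional vertices.
The group $W$ is introduced in Section \ref{sec-self}.
Theorems \ref{thm-graph}, \ref{thm-double} and \ref{thm-ex} are proved in Sections \ref{sec-rigid}, \ref{sec-double} and \ref{sec-ex}, respectively.
Statements of \cite{kida-ama} are numbered as in its version of February 2011.

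\section{Couplings and commensurators}\label{sec-pre}

\subsection{Couplings}

In a coupling of $\Gamma$ and $\Lambda$, we let $\Gamma$ act on the left and $\Lambda$ on the right.
Null sets are ignored.
Two elementary facts will be used repeatedly.

\begin{lem}\label{lem-basic}
The following assertions hold:
\begin{enumerate}
\item[(i)] If a countable group $L$ preserves a finite measure on a space $\Omega$, and $f$ is an equivariant Borel map from $\Omega$ into a countable $L$-set, then $f(x)$ has a finite orbit for a.e.\ $x\in\Omega$.
\item[(ii)] Let $\Sigma$ be a coupling of $\Gamma$ and $\Lambda$. If a Borel set $\Omega\subset\Sigma$ is invariant under a subgroup $H<\Gamma$, and $\gamma\Omega\cap\Omega=\emptyset$ for all $\gamma\in\Gamma\setminus H$, then $m(H\bs\Omega)\leq m(\Gamma\bs\Sigma)<\infty$. The same holds for the action of $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
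In (i), the image measure gives equal masses to the points of an orbit.
In (ii), the space $H\bs\Omega$ embeds in $\Gamma\bs\Sigma$.
\end{proof}

\begin{defn}[{\cite[Definition 3.3]{kida-ama}}]\label{defn-cr}
A countable subgroup $\Gamma$ of a standard Borel group $W$ is {\it coupling rigid} with respect to $W$ if
\begin{enumerate}
\item[(a)] every coupling of $\Gamma$ with itself admits a Borel map $\Phi$ into $W$ such that $\Phi(\gamma x\lambda)=\gamma\Phi(x)\lambda$ for all $\gamma,\lambda\in\Gamma$ and a.e.\ $x$; and
\item[(b)] every probability measure on $W$ invariant under conjugation by $\Gamma$ is concentrated at $1$.
\end{enumerate}
\end{defn}

Condition (b) implies that $\Gamma$ is ICC, that is, its non-trivial conjugacy classes are infinite.
An ICC group embeds in its abstract commensurator.
The next theorem combines Theorem 3.5, Lemmas 3.8 and 3.11, and Proposition 3.10 of \cite{kida-ama}.
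Its first assertion goes back to Furman \cite{furman}.

\begin{thm}\label{thm-rep}
Let $\Gamma$ be a finitely generated group which is coupling rigid with respect to $W$.
\begin{enumerate}
\item[(i)] For any coupling $\Sigma$ of $\Gamma$ and a countable group $\Lambda$, there are a homomorphism $\rho\colon\Lambda\to W$ and a Borel map $\Phi\colon\Sigma\to W$ with $\Phi(\gamma x\lambda)=\gamma\Phi(x)\rho(\lambda)$.
\item[(ii)] If $W$ is countable, then $\Gamma$ is coupling rigid with respect to $\comm(\Gamma)$ and is ME rigid. Moreover, each free ergodic probability-measure-preserving action of $\Gamma$ is orbit equivalence superrigid: any such action of a countable group which is weakly orbit equivalent to it is virtually conjugate to it.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{furman}}]\label{thm-furman}
Let $(\Sigma,m)$ be a coupling of a higher rank lattice $\Delta<G$ and a countable group $\Lambda$.
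There are a homomorphism $\rho\colon\Lambda\to\aut(G)$, with finite kernel and with image a lattice, and a Borel map $\Psi\colon\Sigma\to\aut(G)$ with $\Psi(\delta x\lambda)=\delta\Psi(x)\rho(\lambda)$.
The measure $\Psi_*m$ is the sum of an atomic measure and of multiples of the Haar measures on the cosets of $G$.
\end{thm}

\subsection{Commensurators}

For finitely generated ICC groups $\Delta$ and $\Delta'$, let $\comm(\Delta,\Delta')$ be the set of isomorphisms from a finite index subgroup of $\Delta$ onto one of $\Delta'$, where two of them are identified if they agree on a finite index subgroup.
This set is countable.
We regard $\Delta$ as a subgroup of $\comm(\Delta)=\comm(\Delta,\Delta)$ through conjugation.
If $\delta$ lies in the domain of a representative of $c\in\comm(\Delta,\Delta')$, then $c\delta c^{-1}=c(\delta)$ in $\comm(\Delta')$.
In particular, no non-trivial element of $\comm(\Delta)$ centralizes a finite index subgroup of $\Delta$.

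We use the following standard facts on a higher rank lattice $\Delta<G$ (see \cite{margulis}).
It has property (T), and it is finitely generated, residually finite and ICC.
Its non-trivial normal subgroups have finite index.
If it is cocompact, then it has no non-trivial unipotent element.
Let $\mathfrak{g}$ be the Lie algebra of $G$.
By arithmeticity and superrigidity, there is a simple Lie algebra $\mathfrak{q}$ over $\Q$ with $\mathfrak{q}\otimes\R=\mathfrak{g}\oplus\mathfrak{k}$, where $\mathfrak{k}$ is compact semisimple or zero, such that the algebraic $\Q$-group $\mathbf{G}=\aut(\mathfrak{q})$ has the following property.
Restriction to $\mathfrak{g}$ identifies $\mathbf{G}(\Q)$ with $\comm(\Delta)$, and $\Delta$ corresponds to an arithmetic subgroup whose Zariski closure contains the identity component of $\mathbf{G}$.
Note that each unipotent element of $\mathbf{G}(\Q)$ has a positive power in $\Delta$.

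\subsection{Exceptional vertices}\label{subsec-exc}

From here to the end of Section \ref{sec-rigid}, we work under Assumption $(\star)$.
The group $\Gamma$ is finitely generated, edge stabilizers are infinite, and the map $e\mapsto[\Gamma_e]$ is injective on $E(v)$.
By looking at the first edge of a geodesic leaving $s$, we also obtain:
\begin{equation}\label{eq-orbit}
\textrm{a vertex with finite $\Gamma_s$-orbit belongs to the simplex $s$.}
\end{equation}

Fix $v\in V$, and take $\mathfrak{q}$ and $\mathbf{G}$ as above for $\Delta=\Gamma_v$.
For $e\in E(v)$, let $\mathbf{H}_e$ be the identity component of the Zariski closure of $\Gamma_e$ in $\mathbf{G}$, and let $\mathbf{Z}_e$ be the centralizer of $\mathbf{H}_e$ in $\mathbf{G}$.
These $\Q$-groups depend only on $[\Gamma_e]$.
The group $\mathbf{Z}_e(\Q)$ is the virtual centralizer of $\Gamma_e$ in $\comm(\Gamma_v)$, and it centralizes the finite index subgroup $\Gamma_e\cap\mathbf{H}_e$ of $\Gamma_e$.
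As it fixes $[\Gamma_e]$, we have
\begin{equation}\label{eq-cent}
\mathbf{Z}_e(\Q)\cap\Gamma_v<\Gamma_e.
\end{equation}

The next proposition is an analogue of the discreteness of the symmetry group of a symmetric pattern of geodesics (compare \cite{schwartz}).

\begin{prop}\label{prop-discrete}
If $\mathbf{Z}_e(\Q)$ contains a non-unipotent element for some $e\in E(v)$, then $[\widehat{\Gamma}_v:\Gamma_v]<\infty$.
\end{prop}

\begin{proof}
Let $f\in E(v)$, and let $\mathbf{U}$ be the unipotent radical of $\mathbf{Z}_f$.
Each $u\in\mathbf{U}(\Q)$ has a positive power in $\Gamma_v$, hence in $\Gamma_f$ by (\ref{eq-cent}), and hence has a positive power in $\mathbf{H}_f$.
Being unipotent, $u$ itself lies in $\mathbf{H}_f$.
Since $\mathbf{U}(\Q)$ is Zariski dense in $\mathbf{U}$, we have $\mathbf{U}<\mathbf{H}_f$, so $\mathbf{U}$ is central in $\mathbf{Z}_f$.
In characteristic zero, any linear algebraic group, connected or not, is the semi-direct product of a reductive subgroup and its unipotent radical \cite{mostow}.
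Thus $\mathbf{Z}_f=\mathbf{L}_f\times\mathbf{U}$, where $\mathbf{L}_f$ is the largest reductive subgroup of $\mathbf{Z}_f$ and is defined over $\Q$.
Let $p_f\in{\rm End}(\mathfrak{q})$ be the $\mathbf{L}_f$-equivariant projection onto the space of $\mathbf{L}_f$-fixed vectors.

Since $p_f$ is canonically attached to $[\Gamma_f]$, the set $\mathcal{O}=\{\,p_f\mid f\in E(v)\,\}$ is invariant under conjugation by $\widehat{\Gamma}_v$.
It is a finite union of $\Gamma_v$-orbits, and $\Gamma_v$ preserves a $\Z$-lattice in $\mathfrak{q}$.
It follows that $\mathcal{O}$ is closed and discrete in ${\rm End}(\mathfrak{q}\otimes\R)$.
The stabilizer $N$ of $\mathcal{O}$ in $\mathbf{G}(\R)$ is therefore closed, and its Lie algebra is contained in $\mathfrak{n}\otimes\R$, where
\[\mathfrak{n}=\{\,X\in\mathfrak{q}\mid{\rm ad}\,X\textrm{ commutes with every element of }\mathcal{O}\,\}.\]
The subspace $\mathfrak{n}$ is $\Gamma_v$-invariant, so it is an ideal of $\mathfrak{q}$.

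By hypothesis $\mathbf{L}_e$ is non-trivial, so $p_e$ is not the identity.
The non-zero Lie algebra of $\mathbf{H}_e$ is fixed by $\mathbf{L}_e$, so $p_e\neq0$.
The image of $p_e$ is thus not an ideal of $\mathfrak{q}$, and hence $\mathfrak{n}\neq\mathfrak{q}$.
We conclude that $\mathfrak{n}=0$ and that $N$ is discrete in $\mathbf{G}(\R)=\aut(\mathfrak{g})\times\aut(\mathfrak{k})$.
As $\aut(\mathfrak{k})$ is compact, $\widehat{\Gamma}_v$ is discrete in $\aut(\mathfrak{g})$.
It therefore contains the lattice $\Gamma_v$ with finite index.
\end{proof}

\begin{cor}\label{cor-power}
Every element of $Z_{v,e}$ has a positive power in $\Gamma_e$.
If $v$ is exceptional, then $\mathbf{Z}_e(\Q)$ consists of unipotent elements for every $e\in E(v)$.
\end{cor}

\begin{proof}
An element of $Z_{v,e}$ has a positive power in $\Gamma_v$, either because it is unipotent or by Proposition \ref{prop-discrete}.
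Now apply (\ref{eq-cent}).
The second assertion is immediate from the proposition.
\end{proof}

\section{Description of self-couplings}\label{sec-self}

\subsection{The group $W$}

An element $g$ of $W$ consists of an automorphism of $T$, also written $g$, and of a family $g_v\in\comm(\Gamma_v,\Gamma_{gv})$, $v\in V$, subject to the following condition:
\begin{itemize}
\item[(E)] For each edge $e=\{u,v\}$, representatives of $g_u$ and $g_v$ restrict to the same isomorphism from a finite index subgroup of $\Gamma_e$ onto a finite index subgroup of $\Gamma_{ge}$.
\end{itemize}
The product is given by $(gh)_v=g_{hv}h_v$.
The set $W$ is a Borel subset of the product over $v\in V$ of the countable sets $\bigsqcup_{w}\comm(\Gamma_v,\Gamma_w)$, and it is a standard Borel group.
We embed $\Gamma$ in $W$ by letting $\gamma_v$ be the conjugation by $\gamma$.

For a vertex $v$ and an edge $e=\{u,v\}$, we put
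\[W_{(v)}=\{\,g\in W\mid gv=v,\ g_v=1\,\},\qquad W_{(e)}=W_{(u)}\cap W_{(v)}.\]
By (E), $g_v$ carries $[\Gamma_e]$ to $[\Gamma_{ge}]$ for each $e\in E(v)$.
Since an edge at a given vertex is determined by the class of its stabilizer, we obtain the following properties:
\begin{enumerate}
\item[(W1)] The coset $gW_{(v)}$ and the pair $(gv,g_v)$ determine each other, and they determine $ge$ for every $e\in E(v)$. If $gv=v$, then $g_v\in\widehat{\Gamma}_v$.
\item[(W2)] For an edge $e=\{u,v\}$, the group $W_{(v)}$ fixes $u$, and $g\mapsto g_u$ is a homomorphism from $W_{(v)}$ into $Z_{u,e}$ with kernel $W_{(e)}$.
\item[(W3)] For a simplex $s$, we have $gW_{(s)}g^{-1}=W_{(gs)}$ and $\Gamma\cap W_{(s)}=\{1\}$. Hence $\Gamma$ acts freely on the countable set $W/W_{(s)}$.
\end{enumerate}

\begin{thm}\label{thm-cr}
Under Assumption $(\star)$, the group $\Gamma$ is coupling rigid with respect to $W$.
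\end{thm}

\subsection{Proof of coupling rigidity}

Let $(\Sigma,m)$ be a coupling of $\Gamma$ with itself.
For amalgamated free products, the next two lemmas are essentially Theorem 4.2 and Corollary 5.9 of \cite{kida-ama}.
We adapt those arguments to our setting.

\begin{lem}\label{lem-tree}
There is a Borel map $\varphi$ from $\Sigma$ into the automorphism group of $T$ with $\varphi(\gamma x\lambda)=\gamma\varphi(x)\lambda$ for all $\gamma,\lambda\in\Gamma$.
For $v,w\in V$, the set $\Sigma_v^w=\{\,x\mid\varphi(x)v=w\,\}$ is either null or a coupling of $\Gamma_w$ and $\Gamma_v$.
\end{lem}

\begin{proof}
By a theorem of Adams and Spatzier (\cite{as}; see \cite[Theorem 2.2]{kida-ama}), a cocycle from a finite-measure-preserving action of a group with property (T) into the automorphism group of a countable tree admits an invariant Borel map into the set of simplices.
We apply it to the $\Gamma$-valued cocycles that $\Sigma$ defines over the actions of $\Gamma_v$ on $\Gamma\bs\Sigma$ and of $\Gamma_w$ on $\Sigma/\Gamma$.
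Since $\Gamma$ preserves an orientation of $T$, we obtain Borel maps $\varphi_v,\psi_w\colon\Sigma\to V$ with
\begin{align*}
\varphi_v(\gamma x\lambda)&=\gamma\varphi_v(x) &&(\gamma\in\Gamma,\ \lambda\in\Gamma_v),\\
\psi_w(\gamma x\lambda)&=\lambda^{-1}\psi_w(x) &&(\gamma\in\Gamma_w,\ \lambda\in\Gamma).
\end{align*}
The space $\Gamma_w\bs\varphi_v^{-1}(w)$ has finite measure by Lemma \ref{lem-basic} (ii), and $\psi_w$ induces a $\Gamma_v$-equivariant map on it.
Lemma \ref{lem-basic} (i) and (\ref{eq-orbit}) show that $\psi_w=v$ on $\varphi_v^{-1}(w)$.
By symmetry, $\varphi_v^{-1}(w)=\psi_w^{-1}(v)$, and this set is either null or a coupling of $\Gamma_w$ and $\Gamma_v$.
Thus $\varphi(x)\colon v\mapsto\varphi_v(x)$ is a bijection of $V$ with inverse $w\mapsto\psi_w(x)$.
The two displayed formulas give its equivariance.

Let $e=\{u,v\}$ be an edge, and suppose that $\Omega=\Sigma_u^{u'}\cap\Sigma_v^{v'}$ is not null.
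Put $H=\Gamma_{u'}\cap\Gamma_{v'}$.
The space $H\bs\Omega$ has finite measure.
If $w$ lies on the geodesic from $u'$ to $v'$, then $H<\Gamma_w$, so $\psi_w$ induces a $\Gamma_e$-equivariant map on $H\bs\Omega$.
By (\ref{eq-orbit}), its values lie in $\{u,v\}$, which means that $w\in\{u',v'\}$.
Hence $u'$ and $v'$ are adjacent.
So $\varphi(x)$ preserves adjacency, and by symmetry so does its inverse.
\end{proof}

\begin{lem}\label{lem-vertex}
There are Borel maps $x\mapsto\theta_v(x)\in\comm(\Gamma_v,\Gamma_{\varphi(x)v})$ on $\Sigma$, for $v\in V$, such that
\begin{equation}\label{eq-theta}
\theta_v(\gamma x\lambda)=\gamma_{\varphi(x)\lambda v}\,\theta_{\lambda v}(x)\,\lambda_v,\qquad\gamma,\lambda\in\Gamma.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\Sigma_v^w$ is not null, and let $G$ be the ambient Lie group of $\Gamma_w$.
Theorem \ref{thm-furman} gives $\rho\colon\Gamma_v\to\aut(G)$ and $\Psi\colon\Sigma_v^w\to\aut(G)$.
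As $\Gamma_v$ is ICC, $\rho$ is injective.

We claim that $\Psi_*m$ is atomic.
Suppose not, and pick $e\in E(v)$.
For some $f\in E(w)$, the set
\[\Omega=\{\,x\in\Sigma_v^w\mid\varphi(x)e=f,\ \Psi(x)\textrm{ is not an atom of }\Psi_*m\,\}\]
is not null.
It is invariant under $\Gamma_f\times\Gamma_e$, and $\Gamma_f\bs\Omega$ has finite measure.
The image of this measure on $\Gamma_f\bs\aut(G)$ is absolutely continuous and invariant under right multiplication by $\rho(\Gamma_e)$.
The square root of its density is a non-zero vector of $L^2(\Gamma_f\bs\aut(G))$ fixed by the infinite discrete group $\rho(\Gamma_e)\cap G$.
By Moore's theorem \cite[Theorem 2.2.19]{zimmer}, a vector of a unitary representation of $G$ that is fixed by a non-compact closed subgroup is fixed by $G$.
However, each $G$-orbit in $\Gamma_f\bs\aut(G)$ has infinite volume because $[\Gamma_w:\Gamma_f]=\infty$.
This contradiction proves the claim.

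We can now apply Lemma \ref{lem-basic} (i) to the map $x\mapsto\Psi(x)\rho(\Gamma_v)$ on $\Sigma_v^w/\Gamma_v$ and to the map $x\mapsto\Gamma_w\Psi(x)$ on $\Gamma_w\bs\Sigma_v^w$.
It shows that $\Psi(x)\rho(\Gamma_v)\Psi(x)^{-1}$ and $\Gamma_w$ are commensurable.
Let $\theta_v(x)\in\comm(\Gamma_v,\Gamma_w)$ be the class of $\lambda\mapsto\Psi(x)\rho(\lambda)\Psi(x)^{-1}$.
The map $\theta_v$ is $(\Gamma_w\times\Gamma_v)$-equivariant on $\Sigma_v^w$.

It is the only such map.
Indeed, if $\theta'$ is another one, then $x\mapsto\theta'(x)\theta_v(x)^{-1}$ defines a map from $\Sigma_v^w/\Gamma_v$ into $\comm(\Gamma_w)$ which is equivariant for conjugation by $\Gamma_w$.
Its values centralize finite index subgroups of $\Gamma_w$, so they are trivial.
For arbitrary $\gamma,\lambda\in\Gamma$, the map $x\mapsto(\gamma_w)^{-1}\theta_v(\gamma x\lambda)(\lambda_v)^{-1}$ is $(\Gamma_w\times\Gamma_{\lambda v})$-equivariant on $\Sigma_{\lambda v}^w$.
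It therefore equals $\theta_{\lambda v}$, which is (\ref{eq-theta}).
\end{proof}

\begin{lem}\label{lem-edge}
For a.e.\ $x\in\Sigma$, the automorphism $\varphi(x)$ and the family $(\theta_v(x))_v$ satisfy condition {\rm (E)}.
\end{lem}

\begin{proof}
Fix an edge $e=\{u,v\}$, a vertex $w$, and an isomorphism $c$ from a finite index subgroup $\Gamma'$ of $\Gamma_v$ onto a finite index subgroup of $\Gamma_w$.
Let $P$ be the set of $x\in\Sigma_v^w$ such that $\theta_v(x)$ is the class of $c$.
The left translates of $P$ are pairwise disjoint, so $m(P)<\infty$.
The group $L=\Gamma'\cap\Gamma_e$ acts on $P$ by $x\mapsto c(\lambda)x\lambda^{-1}$.
By (\ref{eq-theta}), the map $x\mapsto(\varphi(x)u,\theta_u(x))$ on $P$ is equivariant when $L$ acts on pairs by
\[(w',c')\mapsto\bigl(c(\lambda)w',\ c(\lambda)_{w'}\,c'\,(\lambda_u)^{-1}\bigr).\]
Hence for a.e.\ $x\in P$, its value $(w',c')$ is fixed by a finite index subgroup $L'$ of $L$.
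We may take $L'$ inside the domain of a representative of $c'$.
For $\lambda\in L'$, we then have $c(\lambda)\in\Gamma_{w'}$ and $c(\lambda)=c'\lambda c'^{-1}=c'(\lambda)$ in $\comm(\Gamma_{w'})$.
So $c$ and $c'$ agree on $L'$ and map it into $\Gamma_w\cap\Gamma_{w'}=\Gamma_{\varphi(x)e}$.

The same argument with the two actions exchanged shows that $c^{-1}$ maps a finite index subgroup of $\Gamma_{\varphi(x)e}$ into $\Gamma_e$.
Therefore $c(L')$ has finite index in $\Gamma_{\varphi(x)e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cr}]
By the three lemmas, $\Phi(x)=(\varphi(x),(\theta_v(x))_v)$ satisfies condition (a) of Definition \ref{defn-cr}.
Let $\mu$ be a probability measure on $W$ invariant under conjugation by $\Gamma$, and let $v\in V$.
The map $g\mapsto gv$ is $\Gamma_v$-equivariant, so $gv=v$ for $\mu$-a.e.\ $g$ by (\ref{eq-orbit}).
The map $g\mapsto g_v\in\comm(\Gamma_v)$ is then equivariant for conjugation by $\Gamma_v$, so $g_v=1$ for $\mu$-a.e.\ $g$.
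This proves condition (b).
\end{proof}

\section{From couplings to virtual isomorphisms}\label{sec-rigid}

In this section we prove Theorem \ref{thm-graph}.
We describe $\Gamma\bs W$ as a space of labelings of $T$, and then look for a labeling with finite orbit under a given group ME to $\Gamma$.

\subsection{Labelings of the tree}

For each simplex $s$ of $T$, we define the countable set
\[S_s=\Gamma\bs W/W_{(s)}.\]
For $e\in E(v)$, let $p_{e,v}\colon S_e\to S_v$ be the natural projection.
A {\it labeling} is a family $(a_s)_s\in\prod_sS_s$ such that $p_{e,v}(a_e)=a_v$ whenever $e\in E(v)$.
For $h\in W$, right multiplication by $h^{-1}$ maps $S_s$ bijectively onto $S_{hs}$ and commutes with the projections.
In this way $W$ acts on $\bigsqcup_sS_s$ and on the set of labelings.

\begin{lem}\label{lem-label}
The map $\Gamma g\mapsto(\Gamma gW_{(s)})_s$ is a $W$-equivariant bijection from $\Gamma\bs W$ onto the set of labelings.
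\end{lem}

\begin{proof}
Let $(a_s)_s$ be a labeling, and regard $a_s$ as a $\Gamma$-orbit in $W/W_{(s)}$.
These orbits are free by (W3), so the projection from $a_e$ to $a_v$ is bijective for $e\in E(v)$.
Consider the families of cosets $g^sW_{(s)}\in a_s$ such that $g^eW_{(e)}\subset g^vW_{(v)}$ whenever $e\in E(v)$.
Since $T$ is a tree, such families exist and form a single $\Gamma$-orbit.
It remains to show that the cosets of such a family have exactly one common element $g$.

We are forced to put $gv=g^vv$ and $g_v=(g^v)_v$.
At both ends of an edge $e$, these data agree with those of $g^e$.
By (W1), the map $g\colon V\to V$ therefore agrees with $g^v$ on $v$ and on all its neighbors.
So $g$ is a locally bijective simplicial map of the tree $T$, and hence an automorphism.
Condition (E) holds at $e$ because it holds for $g^e$.
\end{proof}

\begin{lem}\label{lem-dichotomy}
If every $Z_{v,e}$ is trivial, then $W$ is countable.
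If some $Z_{v,e}$ is non-trivial and no vertex is exceptional, then $\sup_{v\in V}|S_v|<\infty$.
\end{lem}

\begin{proof}
By (W2), we have $W_{(v)}<W_{(u)}$ whenever $e=\{u,v\}$ is an edge with $Z_{u,e}$ trivial.
In the first case, the groups $W_{(v)}$ thus all coincide.
Hence they are trivial, and $W$ is countable by (W3).

For the second assertion, we first check that $S_v$ is finite if $[\widehat{\Gamma}_v:\Gamma_v]<\infty$.
Let $g\in W$ and $w=gv$.
By (W1), the cosets $hW_{(v)}$ with $hv=w$ are parametrized by a subset of $g_v\widehat{\Gamma}_v$.
The subgroup $g_v^{-1}\Gamma_wg_v$ of $\widehat{\Gamma}_v$ is commensurable with $\Gamma_v$, so it has finite index.
These cosets therefore form finitely many $\Gamma_w$-orbits.
Since $\Gamma\bs V$ is finite, so is $S_v$.

In particular, $S_v$ is finite for at least one vertex $v$.
Suppose that $S_v$ is finite and that $e=\{u,v\}$ is an edge.
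If $Z_{u,e}$ is trivial, then $S_u$ is a quotient of $S_v$.
Otherwise $[\widehat{\Gamma}_u:\Gamma_u]<\infty$, because $u$ is not exceptional.
In both cases $S_u$ is finite.
Thus every $S_v$ is finite, and $|S_v|$ depends only on the $\Gamma$-orbit of $v$.
\end{proof}

Theorem \ref{thm-graph} (i) follows from Theorems \ref{thm-cr} and \ref{thm-rep} (ii) and Lemma \ref{lem-dichotomy}.

\subsection{The action of an unknown group}\label{subsec-unknown}

In this subsection and the next, we assume that no vertex is exceptional, that every $Z_{v,e}$ is torsion-free and centralizes $\Gamma_e$, and that some $Z_{v,e}$ is non-trivial.
Let $(\Sigma,m)$ be a coupling of $\Gamma$ and a countable group $\Lambda$, normalized by $m(\Gamma\bs\Sigma)=1$.
Take $\rho\colon\Lambda\to W$ and $\Phi\colon\Sigma\to W$ as in Theorem \ref{thm-rep} (i).
For each simplex $s$, let $\nu_s$ be the probability measure on $S_s$ obtained by pushing forward the measure on $\Gamma\bs\Sigma$.
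By (W3),
\[\nu_s(\Gamma gW_{(s)})=m(\Phi^{-1}(gW_{(s)})).\]
The family $(\nu_s)_s$ is $\Lambda$-invariant, and $(p_{e,v})_*\nu_e=\nu_v$.

The following lemma uses torsion-freeness in the same way as Condition $(\mathsf{F})$ is used in \cite[Proposition 5.13]{kida-ama}.

\begin{lem}\label{lem-kernel}
The kernel of $\rho$ is finite and equals $\rho^{-1}(W_{(v)})$ for every $v\in V$.
\end{lem}

\begin{proof}
The group $K_v=\rho^{-1}(W_{(v)})$ preserves each of the sets $\Phi^{-1}(gW_{(v)})$, and one of them has finite positive measure.
Since the action of $\Lambda$ has a fundamental domain, $K_v$ is finite.
For an edge $e=\{u,v\}$, the image of $K_v$ in $Z_{u,e}$ given by (W2) is finite, hence trivial.
Thus $K_v<K_u$.
The groups $K_v$ therefore all coincide with their intersection, which is $\ker\rho$.
\end{proof}

We replace $\Lambda$ by $\rho(\Lambda)$ and $\Sigma$ by $\Sigma/\ker\rho$, and we renormalize $m$.
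We then pass to the subgroup of index at most two that preserves the bipartition of $T$.
We may thus assume that $\Lambda<W$, that $\Lambda\cap W_{(v)}=\{1\}$ for all $v$, and that $\Lambda$ has no inversions.
We write $\Lambda_s$ for the stabilizer of a simplex $s$.

\begin{lem}\label{lem-cocompact}
For each $v\in V$, the group $\{\,\lambda_v\mid\lambda\in\Lambda_v\,\}$ contains a finite index subgroup of $\Gamma_v$.
Moreover, the graph $\Lambda\bs T$ is finite.
\end{lem}

\begin{proof}
For $w\in V$, the group $\Gamma_w$ normalizes $W_{(w)}$, and $\Phi$ induces a $\Gamma_w$-equivariant map from $\Sigma/\Lambda$ into the countable set $W_{(w)}\bs W/\Lambda$.
By Lemma \ref{lem-basic} (i), there is $g\in W$ such that $W_{(w)}g\Lambda$ has a finite $\Gamma_w$-orbit for every $w$.
Take $w=gv$.
For $\gamma$ in a finite index subgroup of $\Gamma_w$, we have $g^{-1}\gamma g\in W_{(v)}\lambda$ for some $\lambda\in\Lambda$.
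This $\lambda$ fixes $v$, and $\lambda_v=g_v^{-1}\gamma_wg_v$.
The first assertion follows.
By (W1), it implies that $\Lambda_v$ has finitely many orbits in $E(v)$.

It remains to show that $\Lambda\bs V$ is finite.
Put $M=\sup_v|S_v|<\infty$, and let $V_0$ be a finite set of representatives of $\Gamma\bs V$.
For each $v$, choose $g^v\in W$ such that $g^vv\in V_0$ and the set $P_v=\Phi^{-1}(g^vW_{(v)})$ has measure at least $1/M$.
Let $v_1,\ldots,v_k$ be vertices in distinct $\Lambda$-orbits for which the vertices $g^{v_i}v_i$ coincide.
If $P_{v_i}\lambda$ meets $P_{v_j}$, then $\lambda v_j=v_i$.
Hence $i=j$, and $\lambda\in\Lambda\cap W_{(v_i)}=\{1\}$.
Lemma \ref{lem-basic} (ii) gives $k/M\leq m(\Sigma/\Lambda)$.
Therefore $|\Lambda\bs V|\leq M|V_0|\,m(\Sigma/\Lambda)$.
\end{proof}

Let $S_s^+\subset S_s$ be the set of points of positive $\nu_s$-measure.
The $\Lambda_s$-orbits in $S_s^+$ are finite, and $p_{e,v}(S_e^+)\subset S_v^+$.
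The next lemma will allow us to glue finite sets equivariantly, with no separability assumption on the edge groups.

\begin{lem}\label{lem-stab}
Let $e=\{u,v\}$ be an edge and $b\in S_e^+$.
If $\lambda\in\Lambda_e$ fixes $p_{e,v}(b)$, then it fixes $b$.
\end{lem}

\begin{proof}
Write $b=\Gamma gW_{(e)}$, and put $u'=gu$, $v'=gv$ and $e'=ge$.
By hypothesis, $g\lambda g^{-1}=\gamma h$ with $\gamma\in\Gamma$ and $h\in W_{(v')}$.
Both $g\lambda g^{-1}$ and $h$ fix $u'$ and $v'$, so $\gamma\in\Gamma_{e'}$.
Put $z=h_{u'}\in Z_{u',e'}$.

Some power $\lambda^n$ with $n\geq1$ fixes $b$, so that $(\gamma h)^n\in\Gamma W_{(e')}$.
As $\gamma$ normalizes $W_{(v')}$, we obtain
\[\gamma^{-n}(\gamma h)^n\in W_{(v')}\cap\Gamma W_{(e')}=W_{(e')}.\]
Since $z$ commutes with $\gamma$ in $\comm(\Gamma_{u'})$, the component of this element at $u'$ is $z^n$.
Thus $z^n=1$, and so $z=1$.
This means that $h\in W_{(e')}$, and hence $\lambda$ fixes $b$.
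\end{proof}

\subsection{Gluing equations}

\begin{lem}\label{lem-integer}
There is a $\Lambda$-invariant family of non-zero, finitely supported functions $n_s\colon S_s^+\to\Z_{\geq0}$ such that
\begin{equation}\label{eq-glue}
n_v(a)=\sum_{b\in S_e^+,\ p_{e,v}(b)=a}n_e(b),\qquad v\in V,\ e\in E(v),\ a\in S_v^+.
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be the countable set of $\Lambda$-orbits in $\bigsqcup_sS_s^+$.
Each orbit meets each $S_s^+$ in a finite set.
An invariant family of functions is the same as a family of numbers $(t_i)_{i\in I}$.
By Lemmas \ref{lem-dichotomy} and \ref{lem-cocompact}, the triples $(v,e,a)$ form a finite number $d$ of $\Lambda$-orbits.
The system (\ref{eq-glue}) thus takes the form $\sum_it_i\xi_i=0$ for certain vectors $\xi_i\in\Z^d$.
The measures $\nu_s$ provide a solution in which every $t_i$ is positive and the series converges absolutely.

The cone of finite non-negative combinations of the $\xi_i$ equals their linear span.
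Otherwise some linear form would be non-negative on every $\xi_i$ and positive on one of them, which contradicts the existence of the above solution.
Expressing some $-\xi_i$ as an element of this cone, we obtain a non-zero, non-negative solution with finite support.
As the $\xi_i$ are integral, there is a rational such solution with the same support, and hence an integral one.
By (\ref{eq-glue}), the sum of the values of $n_s$ does not depend on $s$, so no $n_s$ is zero.
\end{proof}

\begin{prop}\label{prop-comm}
Some finite index subgroup of $\Lambda$ is conjugate in $W$ to a finite index subgroup of $\Gamma$.
\end{prop}

\begin{proof}
For each simplex $s$, define the non-empty finite set
\[F_s=\{\,(a,k)\in S_s^+\times\Z\mid 1\leq k\leq n_s(a)\,\}.\]
The group $\Lambda$ acts on $\bigsqcup_sF_s$ through the first coordinate.
For $e\in E(v)$, both $F_e$ and $F_v$ map to $S_v^+$.
Their fibers over a point $a$ have the same cardinality by (\ref{eq-glue}).
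The stabilizer of $a$ in $\Lambda_e$ acts trivially on both fibers, by Lemma \ref{lem-stab}.
Choosing a bijection between the fibers for one $a$ in each $\Lambda_e$-orbit, we obtain a $\Lambda_e$-equivariant bijection $j_{e,v}\colon F_e\to F_v$ over $S_v^+$.
We do this for one pair $(v,e)$ in each $\Lambda$-orbit of pairs.
The stabilizer of the pair is $\Lambda_e$, so these choices extend to a $\Lambda$-invariant family of bijections $j_{e,v}$.

Let $F$ be the set of $(y_s)_s\in\prod_sF_s$ such that $j_{e,v}(y_e)=y_v$ whenever $e\in E(v)$.
Since $T$ is a tree, $F$ projects bijectively onto each $F_v$.
It is thus a non-empty finite $\Lambda$-set.
Taking first coordinates maps it equivariantly into the set of labelings.
By Lemma \ref{lem-label}, some point $\Gamma g\in\Gamma\bs W$ is fixed by a finite index subgroup $\Lambda_0$ of $\Lambda$.
In other words, $\Lambda'=g\Lambda_0g^{-1}$ is contained in $\Gamma$.

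By Lemma \ref{lem-cocompact}, $\Lambda'$ has finitely many orbits in $V$, and $\Lambda'\cap\Gamma_w$ has finite index in $\Gamma_w$ for every $w\in V$.
So there are finitely many double cosets $\Lambda'\gamma\Gamma_w$ in $\Gamma$, and each of them is a finite union of cosets of $\Lambda'$.
Hence $[\Gamma:\Lambda']<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-graph} (ii)}

In view of assertion (i), we may assume that some $Z_{v,e}$ is non-trivial.
Under condition (1), Lemma \ref{lem-kernel} and Proposition \ref{prop-comm} show that $\Gamma$ is ME rigid.
We now assume condition (2) and reduce to condition (1).

Let $Z=Z_{v,e}$ be non-trivial, so that $[\widehat{\Gamma}_v:\Gamma_v]<\infty$.
The group $\Gamma_e$ normalizes $Z$, and by Section \ref{subsec-exc} the centralizer $A_0$ of $Z$ in $\Gamma_e$ has finite index in $\Gamma_e$.
By (\ref{eq-cent}), the central subgroup $Z\cap A_0$ has finite index in $Z$.
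By Schur's theorem, the commutator subgroup of $Z$ is finite, hence trivial.
So $Z$ is torsion-free abelian, and an automorphism of $Z$ fixing $Z\cap A_0$ pointwise is the identity.
For each coset $aA_0\neq A_0$ in $\Gamma_e$, we can therefore choose $z\in Z\cap A_0$ with $aza^{-1}z^{-1}\neq1$.
This commutator lies in $\Gamma_e$, and it does not change when $a$ is replaced by another element of $aA_0$.

Letting $(v,e)$ run through representatives of the $\Gamma$-orbits, we obtain finitely many commutators.
By condition (2), some finite index normal subgroup $\Gamma'$ of $\Gamma$ contains none of them.
If $a\in\Gamma'\cap\Gamma_e$, then $aza^{-1}z^{-1}\in\Gamma'$ for every $z\in\Gamma$, and so $a\in A_0$.
By normality, $\Gamma'\cap\Gamma_e$ centralizes $Z_{v,e}$ for all pairs $(v,e)$.
The action of $\Gamma'$ on $T$ satisfies Assumption $(\star)$, with the same groups $\widehat{\Gamma}_v$ and $Z_{v,e}$ and with no exceptional vertex.
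It satisfies condition (1), so $\Gamma'$ is ME rigid, and hence so is $\Gamma$.\qed

\section{Doubles with torsion in the centralizer}\label{sec-double}

We prove Theorem \ref{thm-double} (ii) by constructing a locally compact group in which a finite extension of the double is a lattice, and which has another lattice that is not finitely generated.

\subsection{A locally compact group}

Let $H$ be a finitely generated group, $B$ a subgroup of $H$, and $F$ a finite normal subgroup of $B$.
A {\it model} is a set $X$ with a free right action of $H$, together with an involution $\sigma$ of $X/F$ commuting with the right action of $B$, such that the following graph is a tree in the sense of \cite{serre}.
Its vertex set is $X/H$, its set of oriented edges is $X/B$, the origin of $xB$ is $xH$, and reversal of edges is induced by $\sigma$.
An isomorphism of models is an $H$-equivariant bijection intertwining the involutions.

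\begin{lem}\label{lem-model}
For any models $(X,\sigma)$, $(X',\sigma')$ and any $x\in X$, $x'\in X'$, there is an isomorphism $f\colon X\to X'$ with $f(x)=x'$.
\end{lem}

\begin{proof}
Put $f(xh)=x'h$ for $h\in H$, and proceed outward from the vertex $xH$.
Suppose that $f$ is defined on $yH$ and that the edge $yB$ points away from $xH$.
Choose $z$ and $z'$ with $zF=\sigma(yF)$ and $z'F=\sigma'(f(y)F)$, and put $f(zh)=z'h$.
Then $f$ intertwines the involutions on $yB/F$ and on $zB/F$.
The resulting map between the two trees is locally bijective, hence bijective, and so $f$ is bijective.
\end{proof}

Fix a model $X$, and let $U$ be its automorphism group.
Join $x\in X$ to $xh$ for each $h$ in a finite symmetric generating set of $H$, and to each point of $\sigma(xF)$.
This makes $X$ a connected, locally finite graph, and $U$ is a closed subgroup of its automorphism group.
Thus $U$ is locally compact and second countable.
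It acts on $X$ with compact open stabilizers, and transitively by Lemma \ref{lem-model}.

\begin{lem}\label{lem-lattice}
Let $\Lambda$ be the fundamental group of a countable connected graph of groups, with vertex groups $\Lambda_y$ and edge groups $\Lambda_\epsilon=\Lambda_{\bar\epsilon}$.
For an oriented edge $\epsilon$ with origin $y$, let $i_\epsilon\colon\Lambda_\epsilon\to\Lambda_y$ be the embedding.
Suppose that we are given homomorphisms $\pi_y\colon\Lambda_y\to H$ with finite kernels and elements $t_\epsilon\in H$ such that
\begin{enumerate}
\item[(a)] as $\epsilon$ runs through the edges with origin $y$, the $t_\epsilon$ form a system of representatives of $\pi_y(\Lambda_y)\bs H/B$, and $i_\epsilon(\Lambda_\epsilon)=\pi_y^{-1}(t_\epsilon Bt_\epsilon^{-1})$;
\item[(b)] the homomorphism $\beta_\epsilon\colon\Lambda_\epsilon\to B$ given by $\beta_\epsilon(a)=t_\epsilon^{-1}\pi_y(i_\epsilon(a))t_\epsilon$ agrees with $\beta_{\bar\epsilon}$ modulo $F$; and
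\item[(c)] $\sum_y[H:\pi_y(\Lambda_y)]/|\ker\pi_y|<\infty$.
\end{enumerate}
Then the quotient of $\Lambda$ by a finite normal subgroup is isomorphic to a lattice in $U$.
\end{lem}

\begin{proof}
Let $X_y$ be the quotient of $\Lambda\times H$ by the relations $[\lambda\mu,h]=[\lambda,\pi_y(\mu)h]$ for $\mu\in\Lambda_y$, and put $X'=\bigsqcup_yX_y$.
The group $\Lambda$ acts on the left, and $H$ acts freely on the right.
We have $X'/H=\bigsqcup_y\Lambda/\Lambda_y$, and $X'/B=\bigsqcup_\epsilon\Lambda/i_\epsilon(\Lambda_\epsilon)$ by (a).
Let $s_\epsilon\in\Lambda$ be the stable letters, trivial on a maximal subtree, so that $s_{\bar\epsilon}=s_\epsilon^{-1}$ and $i_\epsilon(a)s_\epsilon=s_\epsilon i_{\bar\epsilon}(a)$.
Put
\[\sigma'([\lambda,t_\epsilon b]F)=[\lambda s_\epsilon,t_{\bar\epsilon}b]F,\qquad\lambda\in\Lambda,\ b\in B.\]
The two expressions $[\lambda i_\epsilon(a),t_\epsilon b]$ and $[\lambda,t_\epsilon\beta_\epsilon(a)b]$ of the same point give the values $[\lambda s_\epsilon,t_{\bar\epsilon}\beta_{\bar\epsilon}(a)b]F$ and $[\lambda s_\epsilon,t_{\bar\epsilon}\beta_\epsilon(a)b]F$, which agree by (b).
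So $\sigma'$ is a well-defined involution commuting with $\Lambda$ and $B$.
The associated graph is the Bass-Serre tree of $\Lambda$.
Hence $X'$ is a model, and Lemma \ref{lem-model} gives a homomorphism from $\Lambda$ into $U$.

The set $X_y$ consists of $[H:\pi_y(\Lambda_y)]$ orbits of $\Lambda$, with stabilizers conjugate to $\ker\pi_y$.
The homomorphism therefore has finite kernel and discrete image $\bar\Lambda$.
By (c), the sum $\sum_{x\in\bar\Lambda\bs X}|\bar\Lambda_x|^{-1}$ is finite.
This sum is the covolume of $\bar\Lambda$ for the Haar measure giving mass one to a point stabilizer of $U$ (see \cite[Chapter 1]{bl}).
\end{proof}

The lemma applies to $H\ast_BH$, with $\pi_y={\rm id}$ and $t_\epsilon=1$; its proof shows in particular that models exist.
Since lattices in the same group are ME, every group $\Lambda$ as in the lemma is ME to $H\ast_BH$.

\subsection{Proof of Theorem \ref{thm-double}}

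The action of $\Gamma=\Delta\ast_A\Delta$ on its Bass-Serre tree satisfies Assumption $(\star)$, and each triple $(\Gamma_v,\widehat{\Gamma}_v,Z_{v,e})$ is isomorphic to $(\Delta,\widehat{\Delta},Z)$.
The folding map from $\Gamma$ onto the residually finite group $\Delta$ is injective on edge stabilizers.
Assertion (i) thus follows from Theorem \ref{thm-graph} (ii) with condition (2).
Assertion (iv) follows from Corollary \ref{cor-power}, because non-trivial unipotent elements have infinite order.

We prove assertion (ii).
Choose $c\in Z$ of prime order $p$, and put $C=\langle c\rangle$.
As $c$ is not unipotent, $H=\widehat{\Delta}$ contains $\Delta$ with finite index by Proposition \ref{prop-discrete}.
So $H$ is finitely generated and residually finite.
Let $B$ be the stabilizer of $[A]$ in $H$.
Then $H=\Delta B$ and $\Delta\cap B=A$.
By the normal form theorem, $\Gamma$ is a subgroup of $H\ast_BH$ of finite index $[B:A]$.
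The element $c$ lies in $B$ and has finitely many conjugates in $B$.
By Dietzmann's lemma, they generate a finite normal subgroup $F$ of $B$.

There is $t\in H$ such that $t^{-1}ct$ does not normalize $F$.
Indeed, $c$ has infinitely many conjugates in $H$, so its normal closure meets $\Delta$ non-trivially and thus has finite index in $H$.
If this normal closure normalized $F$, then $c$ would centralize a finite index subgroup of $\Delta$, which is impossible.
Choose a finite index normal subgroup $N$ of $H$ such that $N\cap F=\{1\}$ and the image of $t^{-1}ct$ in $H/N$ does not normalize the image of $F$.
Then $t^{-1}ct\notin NB$.

Put $P=NC$.
The subgroup $PB=NB$ contains $c$, so it does not contain $t$.
We can therefore choose representatives $t_0=1$, $t_1=t$, $t_2,\ldots,t_k$ of $P\bs H/B$, where $k\geq1$.
Put $B_j=t_j^{-1}Pt_j\cap B$.
We have $B_1=N\cap B$.
Otherwise, as $N$ has prime index in $t^{-1}Pt$, we would have $t^{-1}Pt=NB_1\subset NB$.
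The normal subgroups $N\cap B$ and $F$ of $B$ intersect trivially, so they commute.
Hence
\[B_0=(N\cap B)C=B_1\times C.\]

We now define a graph of groups.
Its vertices are the pairs $y=(n,\pm)$ with $n\geq0$.
We put $\Lambda_y=P\times C^n$ and let $\pi_y$ be the projection onto $P$.
The vertex $y$ is the origin of $k+1$ oriented edges $(y,0),\ldots,(y,k)$.
To $\epsilon=(y,j)$ we attach the group $B_j\times C^n$, the embedding $i_\epsilon(b,x)=(t_jbt_j^{-1},x)$, and the element $t_\epsilon=t_j$.
Oriented edges are paired with their reverses as follows:
\begin{itemize}
\item The edge $((n,\pm),0)$ is paired with $((n+1,\pm),1)$, with the same sign. Their groups are identified by $B_0\times C^n=B_1\times C\times C^n=B_1\times C^{n+1}$.
\item Each remaining edge $((n,+),j)$ is paired with $((n,-),j)$, and their groups are identified by the identity.
\end{itemize}
The graph is connected, since the second rule applies to $n=0$, $j=1$.
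Condition (a) of Lemma \ref{lem-lattice} holds by construction.
Condition (b) holds because $C<F$.
The sum in condition (c) equals $2[H:P]\sum_{n\geq0}p^{-n}$, which is finite.
The fundamental group $\Lambda$ is therefore ME to $H\ast_BH$, and hence to $\Gamma$.

Every edge group of this graph has infinite index in the adjacent vertex groups.
So the Bass-Serre tree of $\Lambda$ has no proper non-empty invariant subtree, because the stabilizer of a vertex outside it would fix an edge.
A finitely generated group acting on a tree has an invariant subtree with finite quotient.
Our graph is infinite, so $\Lambda$ is not finitely generated.
Finite generation is preserved by virtual isomorphism, and assertion (ii) follows.

We finally prove assertion (iii).
If $Z$ is trivial, apply Theorem \ref{thm-graph} (i).
If $Z$ has torsion, then $\Gamma$ is not coupling rigid with respect to the countable group $\comm(\Gamma)$, by assertion (ii) and Theorem \ref{thm-rep} (ii).
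If $Z$ is non-trivial and torsion-free, then $Z\cap A$ is non-trivial by Corollary \ref{cor-power}, and so $A$ is not ICC.
Proposition 8.3 of \cite{kida-ama} states that $\Gamma_1\ast_A\Gamma_2$ is not coupling rigid with respect to its commensurator when $\Gamma_1$ is ICC and $A$ is a non-ICC subgroup of infinite index in both factors.
This completes the proof.\qed

\section{Examples}\label{sec-ex}

We prove Theorem \ref{thm-ex}.
Recall that for $n\geq3$, the group $\comm(PSL(n,\Z))$ contains $PGL(n,\Q)$ with index two, the other coset being represented by $g\mapsto{}^t\!g^{-1}$.

\subsection{Units of cubic fields}

Let $K$ be a cubic number field which is neither Galois over $\Q$ nor of the form $\Q(\sqrt[3]{r})$ with $r\in\Q$.
A basis of its ring of integers embeds $K$ in the algebra of rational $3$-by-$3$ matrices.
The group $A_K=K\cap SL(3,\Z)$ of units of norm one is free abelian of rank one or two.

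\begin{prop}\label{prop-cubic}
Let $K$ and $K'$ be two such fields, and let $\phi\colon A_K\to A_{K'}$ be any isomorphism.
The amalgamated free product of two copies of $SL(3,\Z)$ along $\phi$ is ME rigid.
If $K$ and $K'$ are not isomorphic, then the HNN extension of $SL(3,\Z)$ along $\phi$ is also ME rigid.
\end{prop}

\begin{proof}
Let $a\in A_K\setminus\{1\}$, so that $K=\Q[a]$.
If $\gamma\in SL(3,\Z)$ conjugates $a$ into $A_K$, then it normalizes $K$.
Since $K$ has no non-trivial automorphism and is its own centralizer, we get $\gamma\in A_K$.
Thus $A_K$ is malnormal.
If $K'$ is not isomorphic to $K$, then no conjugate of $a$ lies in $A_{K'}$.
Assumption $(\star)$ therefore holds in both cases.

The matrix $a$ is not conjugate to ${}^t\!a^{-1}$.
Otherwise inversion would permute its three eigenvalues, and one of them would be $\pm1$.
The virtual centralizer of $A_K$ is hence $K^\times/\Q^\times$.
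This group centralizes $A_K$ and has no non-trivial unipotent element.
It is also torsion-free.
Indeed, if $x\in K^\times$ has a positive power in $\Q$, then $x^3/N_{K/\Q}(x)$ is a root of unity in $K$, so it is $\pm1$.
Then $x^3\in\Q$, and so $x\in\Q$ by the choice of $K$.
No vertex is exceptional by Corollary \ref{cor-power}, and Theorem \ref{thm-graph} (ii) applies with condition (1).
\end{proof}

The field generated by a root $\theta$ of $x^3-x-1$ has discriminant $-23$, so it is of the above kind.
Its ring of integers is $\Z[\theta]$, and $\theta$ is a fundamental unit of norm one.
This proves Theorem \ref{thm-ex} (a).

\subsection{Orthogonal groups}

Let $n$ and $q$ be as in Theorem \ref{thm-ex} (b), and put $\Delta=SL(n,\Z)$ and $A=SO(q,\Z)$.
By the Borel density theorem, $A$ is Zariski dense in $SO(q)$.
An element $\gamma\in{\rm LQN}_\Delta(A)$ thus normalizes $SO(q)$, so ${}^t\gamma q\gamma=rq$ for some $r\in\Q$.
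We have $r^n=1$, so $r=1$ and $\gamma\in A$.
Clearly $[\Delta:A]=\infty$.

Since $SO(q)$ is absolutely irreducible, the virtual centralizer of $A$ is $\{1,\tau\}$, where $\tau$ is the involution $g\mapsto q^{-1}\,{}^t\!g^{-1}q$.
By Proposition \ref{prop-discrete}, $[\widehat{\Delta}:\Delta]<\infty$.
By Theorem \ref{thm-double}, the double is ME rigid if and only if $\tau\notin\widehat{\Delta}$.

If $\det q=\pm1$, then $\tau$ normalizes $\Delta$ and fixes $[A]$, so $\tau\in\widehat{\Delta}$.
Conversely, suppose that $\tau\in\widehat{\Delta}$.
The subgroup of $SL(n,\Q)$ generated by $\Delta$ and $\tau(\Delta)=q^{-1}\Delta q$ then contains $\Delta$ with finite index, so it preserves a $\Z$-lattice in $\Q^n$.
The only lattices preserved by $\Delta$ are the scalar multiples of $\Z^n$, and the only ones preserved by $q^{-1}\Delta q$ are the scalar multiples of $q^{-1}\Z^n$.
Hence $q$ is a scalar multiple of an element of $GL(n,\Z)$.
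As its entries have no common divisor, $\det q=\pm1$.
This proves Theorem \ref{thm-ex} (b).

\subsection{Block diagonal subgroups}

Let $\Delta=PSL(n,\Z)$ and $A$ be as in Theorem \ref{thm-ex} (c).
The subgroup $A$ has infinite index, and ${\rm LQN}_\Delta(A)=A$ by \cite[Lemma 10.9]{kida-ama}.
Conjugation by ${\rm diag}(-I_{n_1},I_{n_2})$ is an automorphism of $\Delta$ of order two.
It fixes pointwise the image of $SL(n_1,\Z)\times SL(n_2,\Z)$, which has finite index in $A$.
It therefore belongs to $Z(\Delta,A)$, and Theorem \ref{thm-ex} (c) follows from Theorem \ref{thm-double} (ii).

\end{document}
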